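# Coexistence in locally regulated populations under strong competition: the Lotka–Volterra threshold and heteromyopia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blath, Etheridge and Meredith modeled two competing populations by interacting Feller diffusions on $\mathbb Z^d$. They proved coexistence when the carrying capacities are large and the interspecific competition is of the order of their reciprocals. We prove coexistence for interspecific competition of order one, up to an explicit threshold. For a class of kernels that includes proportional kernels obeying a maximum principle, this is the threshold of the Lotka–Volterra equations, and in general it cannot be improved. For a class of heteromyopic populations we prove coexistence beyond it, for interspecific competition of any strength. These results establish large-capacity cases of two conjectures of Blath, Etheridge and Meredith. We also prove pathwise uniqueness, which they left open, for initial states of subexponential growth.

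## 1. Introduction

Two species that live on the same resource can persist together if each limits itself more than it limits the other. The Lotka–Volterra equations

$$\dot N=\alpha N(M-|\lambda|N-|\gamma|N'),\qquad \dot N'=\alpha'N'(M'-|\lambda'|N'-|\gamma'|N)$$

make this precise. Here $|\lambda|,|\lambda'|$ measure competition within a species and $|\gamma|,|\gamma'|$ competition between species. There is stable coexistence exactly when

$$\frac{|\gamma|}{|\lambda'|}M'<M\qquad\text{and}\qquad\frac{|\gamma'|}{|\lambda|}M<M'.\tag{1}$$

One would like to know what becomes of (1) when the populations are random and spread out in space. Blath, Etheridge and Meredith [2] introduced a lattice model for this purpose, building on Bolker and Pacala [3] and Etheridge [8]. Their main theorem gives survival of the first species for large $M$, provided that $|\gamma|$ is small enough. The proof takes $|\gamma|$ to be of order $1/M'$, so that the competitor removes only a vanishing fraction of the growth rate.

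They conjectured much more. For symmetric populations, coexistence should hold as soon as interspecific competition is weaker than intraspecific competition ([2], Conjecture 2.4(2)). It should also hold when the two have equal total strength but the former has shorter range ([2], Conjecture 2.5). Murrell and Law [15], who observed the second effect numerically, call it *heteromyopia*. We address both conjectures in the regime of the theorem of [2], in which the kernels are fixed and the capacities are large.

*The model.* A *kernel* is a symmetric nonnegative function on $\mathbb Z^d$ supported in $S=\{j:\|j\|\le R\}$, where $\|\cdot\|$ is the maximum norm. For a kernel $\lambda$ we write $|\lambda|=\sum_j\lambda_j$ and $(\lambda X)_i=\sum_j\lambda_{j-i}X_j$. Model I of [2] is the system

$$
\begin{aligned}
dX_i&=\big[(mX)_i-|m|X_i+\alpha X_i\big(M-(\lambda X)_i-(\gamma Y)_i\big)\big]dt+\sqrt{X_i}\,dB_i,\\
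dY_i&=\big[(m'Y)_i-|m'|Y_i+\alpha'Y_i\big(M'-(\lambda'Y)_i-(\gamma'X)_i\big)\big]dt+\sqrt{Y_i}\,dB_i',
\end{aligned}\tag{2}
$$

driven by independent Brownian motions. Throughout, $\alpha,\alpha',M,M',\lambda_0,\lambda_0'$ are positive, $m_0=m_0'=0$, and the migration kernels $m,m'$ are irreducible.

A *solution* is a nonnegative continuous weak solution such that, for each $T$, the quantity $\sup_{t\le T}(X_i(t)+Y_i(t))$ almost surely grows at most exponentially in $\|i\|$. Such solutions exist by [2]. Our results apply to every solution, in every dimension $d\ge1$.

**Definition 1.1 (Survival and coexistence).** The $X$-population *survives* if there are $\kappa>0$ and $t_0$ such that

$$\inf_{t\ge t_0}\mathbb P[X_0(t)>\kappa]>0\quad\text{and}\quad\mathbb P[\forall t\ge t_0\ \exists i:X_i(t)>\kappa]>0.$$

The populations *coexist* if there are $\kappa>0$ and $t_0$ such that

$$\inf_{t\ge t_0}\mathbb P[X_0(t),Y_0(t)>\kappa]>0\quad\text{and}\quad\mathbb P[\forall t\ge t_0\ \exists i,j:X_i(t),Y_j(t)>\kappa]>0.$$

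**Definition 1.2 (Maximal competitive pressure).** Call $y\in[0,\infty)^{\mathbb Z^d}$ *sustainable* for $\lambda'$ if $(\lambda'y)_j\le1$ whenever $y_j>0$. Put

$$\Theta(\gamma,\lambda')=\sup\{(\gamma y)_0:\ y\text{ sustainable for }\lambda'\}.$$

The kernel $\lambda'$ obeys the *maximum principle* if $\Theta(\lambda',\lambda')=1$.

The maximum principle holds, for example, if $\lambda_0'\ge\sum_{j\ne0}\lambda_j'$. Further examples are in Section 2.1.

*Assumption for Theorem 1.3.* We say that $X$ satisfies (A) if $m_j>0$ for every $j\neq0$ with $\lambda_j>0$, and similarly for $Y$. This is one half of condition (4) of [2]. We do not need the other half, nor equality of the two migration ranges.

**Theorem 1.3.** *Suppose that $X$ satisfies (A). Let $\delta,\varepsilon\in(0,1)$ and $\bar\gamma<\infty$. There are $M_0<\infty$ and $\kappa>0$, independent of $M,M',\gamma,\gamma'$, with $\kappa$ also independent of $\varepsilon$, such that the following holds. Suppose that $|\gamma|\le\bar\gamma$, $M\ge M_0$ and*

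$$\Theta(\gamma,\lambda')\,(M'\vee M_0)\le(1-\delta)M.\tag{3}$$

1. *If $\mathbb P[X(0)\ne0]>0$, then the $X$-population survives.*
2. *If $X_0(0)\ge1$ and $\sup_jY_j(0)\le M'\vee M_0$, then each of the events $\{X_0>\kappa\text{ on }[n,n+1]\}$, $n\ge0$, and $\{\forall t\ge0\ \exists i:X_i(t)>\kappa\}$ has probability at least $1-\varepsilon$.*

**Corollary 1.4.** *Fix all parameters except $M,M'$, let both populations satisfy (A), and let $\delta\in(0,1)$. For all sufficiently large $M,M'$ with*

$$\Theta(\gamma,\lambda')M'\le(1-\delta)M,\qquad\Theta(\gamma',\lambda)M\le(1-\delta)M',\tag{4}$$

*the populations coexist whenever $\mathbb P[X(0)\ne0,Y(0)\neq0]>0$. If $\lambda$ and $\lambda'$ obey the maximum principle, there are two special cases.*

1. *If $\gamma=\nu*\lambda'$ and $\gamma'=\nu'*\lambda$ for nonnegative $\nu,\nu'$ (in particular, if the kernels are proportional), then (4) is the Lotka–Volterra condition (1) with the right-hand sides multiplied by $1-\delta$.*
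2. *If $M=M'$, $\lambda=\lambda'$ and $\gamma,\gamma'\le c\lambda$ for some $c<1$, then the populations coexist for all large $M$.*

The second case is Conjecture 2.4(2) of [2] for these kernels and large $M$. When $\lambda,\lambda'$ are supported at the origin, the first case covers all $\gamma,\gamma'$, and the threshold is exact in the following sense.

**Proposition 1.5.** *Let $\lambda,\lambda'$ be supported at the origin. Let $M'=\rho M$, where $\rho$ is fixed, $|\gamma|\rho>\lambda_0'$ and $|\gamma'|<\lambda_0\rho$. Start from $X\equiv M$, $Y\equiv M'$. Then, for every $\kappa>0$,*

$$\lim_{M\to\infty}\sup_{t\ge2}\mathbb P[X_0(t)>\kappa]=0.$$

A small amount of intraspecific competition between sites changes the picture. Write $\mathbf 1_0$ for the indicator of the origin.

**Theorem 1.6 (Heteromyopia).** *Fix $\alpha,\lambda_0,m,m'$. Let $\ell\neq0$ be a kernel with $\ell_0=0$, let $\mu=|\ell|$, and suppose that*

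$$\ell_*:=\min\{\ell_j:\ell_j>0\}\ge4\mu^2.\tag{5}$$

*Let $q\ge1+\mu$ be arbitrary, and take*

$$\alpha'=\alpha,\quad M'=M,\quad\lambda=\lambda'=\lambda_0(\mathbf 1_0+\ell),\quad\gamma=\gamma'=\lambda_0q\mathbf 1_0.\tag{6}$$

*There is $\delta>0$ such that, for $M>1/\delta$, the populations coexist whenever $\mathbb P[X(0)\ne0,Y(0)\ne0]>0$. This remains true if $M'/M$, $\alpha'$ and the entries of $\lambda,\lambda',\gamma,\gamma'$ are changed by less than $\delta$.*

Every sufficiently small multiple of a given $\ell$ satisfies (5). For $q=1+\mu$ we have $|\gamma|=|\lambda|$, and we obtain Conjecture 2.5 of [2] for these kernels and large $M$. For $q>1+\mu$, the Lotka–Volterra equations predict that the initially more abundant species eliminates the other. For $q=1+\mu$ and $M'$ slightly above $M$, they predict that $Y$ always eliminates $X$. The spatial model coexists in both situations.

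**Theorem 1.7 (Uniqueness).** *For all parameter values, pathwise uniqueness holds for (2) from any deterministic initial state with $\log(1+X_i(0)+Y_i(0))=o(\|i\|)$.*

**Remark.** The conjectures of [2] also concern moderate values of $M$ and general kernels. We do not settle them in that generality, and we make no claim about Model II of [2].

Section 2 explains the two mechanisms of coexistence and reviews earlier work. Section 3 contains the percolation estimates. Theorems 1.3 and 1.6, Corollary 1.4 and Proposition 1.5 are proved in Section 4. The Appendix contains a deterministic lemma and the proof of Theorem 1.7.

## 2. Heuristics, examples and relation to existing models

### 2.1. The constant $\Theta$

For large capacities, growth and competition are much faster than migration. A site at which $Y$ stays of order $M'$ cannot have a negative average growth rate. Time averages of $Y/M'$ are therefore close to mixtures of sustainable configurations, whatever $X$ does. So a rare $X$-population has average growth rate at least about $\alpha(M-\Theta M')$, although its instantaneous growth rate may be very negative.

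Restricting a sustainable $y$ to $S$ keeps it sustainable, so only $y$ supported in $S$ matter in Definition 1.2. The constant $1/|\lambda'|$ is sustainable, and every sustainable $y$ is at most $1/\lambda_0'$. Hence

$$|\gamma|/|\lambda'|\le\Theta(\gamma,\lambda')\le|\gamma|/\lambda_0'.\tag{7}$$

If $\lambda'$ obeys the maximum principle, then $\lambda'y\le1$ everywhere for sustainable $y$. Thus $\Theta(\nu*\lambda',\lambda')=|\nu|$, which is the lower bound in (7). Since $\Theta$ is increasing in $\gamma$, both special cases of Corollary 1.4 follow from its first assertion.

The terminology comes from Frostman's principle in potential theory, and the following examples are lattice versions of classical facts (see Landkof [13]).

- If $\lambda_0\ge\sum_{j\ne0}\lambda_j$, the principle holds. Either $y_0>0$, or $(\lambda y)_0\le\sum_{j\ne0}\lambda_j/\lambda_0$.
- If $\lambda$ is subharmonic off the origin for an irreducible finite-range random walk, the principle holds. For finitely supported $y$, the function $\lambda y$ is subharmonic off the support of $y$, and so attains its maximum on that support. In $d=1$ this covers every kernel that is convex on $\{0,1,2,\dots\}$.
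- If $\lambda_j$ is any nonincreasing function of $\|j\|$, then $\Theta(\lambda,\lambda)\le2^d$. In each closed orthant, take a point $z$ of the support of $y$ with least norm. Other support points $j$ in that orthant satisfy $\|j-z\|\le\|j\|$, so the orthant contributes at most $(\lambda y)_z\le1$. For such kernels Corollary 1.4(2) holds with $c<2^{-d}$.

### 2.2. Heteromyopia

Under (6), a typical site is held by one species, and it changes hands only through a large deviation of the noise. A resident with a neighbor of the other species suffers less intraspecific competition, and is harder to dislodge. An adjacent pair of opposite types therefore lasts exponentially longer, on the scale $M^2$, than it takes to create such a pair inside a region of one type. These pairs are the objects that percolate.

### 2.3. Relation to existing models

*Locally regulated populations.* Survival of a single species is due to Etheridge [8]. Hutzenthaler and Wakolbinger [11] studied ergodicity and extinction when competition acts within sites. Birkner and Depperschmidt [1] proved coexistence in a discrete-time relative of (2), again for weak interspecific competition. Greven, Sturm, Winter and Zähle [10] proved uniqueness for exchangeable types competing within sites.

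From [2] we take the idea of treating $Y$ as an environment controlled by its own noise alone. The use of (A) to absorb competition between sites comes from [8, 2]. In place of the pointwise bound on the environment used in [2], we prove a bound on its time averages.

*The Neuhauser–Pacala model.* For the spin system of [16], coexistence near the voter model is known through work of Cox, Durrett and Perkins [4] and Cox, Merle and Perkins [5]. Durrett [7] derived coexistence from mutual invadability for particle systems with fast stirring. These results use diffusive limits, whereas here migration is the slowest part of the drift.

*Nonlocal competition.* The evidence of Murrell and Law [15] consists of simulation and moment closure. Maciel and Martinez-Garcia [14] found that nonlocal interactions can reverse competitive exclusion in deterministic equations. We know of no earlier proof of such an effect for (2).

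The barrier computation in Section 4.3 follows the theory of Freidlin and Wentzell [9] for gradient systems. Lemma A.1 uses the method of monotone quadratic forms, for which see Wojtkowski [17].

## 3. Dependent oriented percolation

Let $\mathcal L=\{(k,n)\in\mathbb Z^2:k+n\text{ even},\ n\ge0\}$, with edges from $(k,n)$ to $(k\pm1,n+1)$. Each site is open or closed. We write $(0,0)\to(k,n)$ if there is an oriented path of open sites between these points.

A random set is *$\theta$-sparse* if it contains each finite set $I$ with probability at most $\theta^{|I|}$. We use three elementary facts.

- It suffices to check this bound in each row, conditionally on a $\sigma$-field that determines the earlier rows.
- A union of $k$ sets that are $\theta$-sparse is $k\theta^{1/k}$-sparse.
- If the bound holds for subsets of a row whose points are more than $r$ apart, it holds for all subsets of the row with $\theta^{1/(r+1)}$ in place of $\theta$.

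The next lemma is the usual contour estimate (compare Durrett [6]).

**Lemma 3.1.** *For each $\varepsilon>0$ there is $\theta>0$ such that, if the closed sites are $\theta$-sparse, then $\mathbb P[(0,0)\to(0,2n)]\ge1-\varepsilon$ for all $n$. In particular, there is an infinite open path from $(0,0)$ with probability at least $1-\varepsilon$.*

*Proof.* Identify the sites between $(0,0)$ and $(0,2n)$ with the points $(a,b)$ of $\{0,\dots,n\}^2$, with edges pointing north and east. Let $\mathcal C$ be the set of endpoints of paths from $(0,0)$ whose other sites are all open. If $(n,n)\notin\mathcal C$, a self-avoiding dual path runs from the left or top side to the bottom or right side, with $\mathcal C$ on its right and the complement on its left.

Along this path $a-b$ passes from negative to positive. If the path has $l$ steps, there are therefore at most $2l$ possible starting points, and at least $l/2$ steps go east or south. Each such step has a closed site on its right, and each site is counted at most twice. Allowing also for $(n,n)$ being closed, the probability of failure is at most $\theta+\sum_{l\ge1}2l\,3^l\theta^{l/4}$. $\square$

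Our good events will have infinite range. Put $\varphi_j=e^{\|j\|^2}$.

**Lemma 3.2.** *Let $(N_j)_{j\in\mathbb Z^d}$ be i.i.d. with $\mathbb P[N_j>r]\le pe^{-r}$ for $r\ge1$. Then $\{i:N_j>\varphi_{j-i}\text{ for some }j\}$ is $\theta(p)$-sparse, where $\theta(p)\to0$ as $p\to0$.*

*Proof.* Let $\nu_j$ count the $i\in I$ with $\varphi_{j-i}<N_j$, and let $\bar\nu$ count the $i\in\mathbb Z^d$ with $\varphi_i<N_0$. For $a>0$,

$$\mathbb Ee^{a\nu_j}\le1+\sum_{i\in I}\mathbb E[e^{a\bar\nu};N_0>\varphi_{j-i}].$$

By independence,

$$\mathbb P\Big[\sum_j\nu_j\ge|I|\Big]\le\exp\big(|I|(-a+\mathbb E[\bar\nu e^{a\bar\nu}])\big).$$

We have $\bar\nu=0$ if $N_0\le1$, and $\bar\nu\le(1+2\sqrt{\log N_0})^d$ otherwise. So $\mathbb E[\bar\nu e^{a\bar\nu}]\le C(a)p$. Choose $a$ large and then $p$ small. $\square$

## 4. Proofs

After taking square roots, the noise in (2) is additive. Almost surely, on every interval on which $X_i>0$,

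$$d\sqrt{X_i}=\Big[\frac{(mX)_i-\frac14}{2\sqrt{X_i}}+\frac12g_i\sqrt{X_i}\Big]dt+\frac12dB_i,\qquad g_i=\alpha\big(M-(\lambda X)_i-(\gamma Y)_i\big)-|m|.\tag{8}$$

The same holds for $Y$. Most of our estimates are deterministic consequences of (8) on events defined by the noise. Unnumbered constants $c,C$ may change from line to line.

### 4.1. Pathwise estimates

Write $[X]_i=\sup_jX_j/\varphi_{j-i}^2$. Lemmas 4.1 and 4.2 hold equally for $Y$.

**Lemma 4.1 (Upper bound).** *There is $C_1\ge1$, depending only on $\alpha,\lambda_0,m,R$, with the following property. If $K\ge M\vee1$ and $\sup_{u\in[s,t]}|B_j(u)-B_j(s)|\le\sqrt K\varphi_{j-i}$ for all $j$, then*

$$[X(t)]_i\le C_1\big(K+\min\{[X(s)]_i,(t-s)^{-1}\}\big).$$

*The proof uses the equation for $X_j$ only when $X_j>K$.*

*Proof.* Take $i=0$, $s=0$. For a large constant $A$, put

$$V_j=\sqrt{X_j}-\tfrac12B_j,\qquad f(u)=A\sqrt K+A(u+u_0)^{-1/2},\qquad u_0=(K+[X(0)]_0)^{-1}.$$

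Initially $V_j<f\varphi_j$ for all $j$. By the growth condition on solutions, only finitely many $j$ can violate this inequality on $[0,t]$. Suppose that it first fails at time $u$ and site $j$. Then $\sqrt{X_k}\le2f\varphi_k$ for all $k$, and $\sqrt{X_j}\ge f\varphi_j/2>\sqrt K$.

Since $\varphi_k\le e^{2R^2}\varphi_j^2$ for $\|k-j\|\le R$, equation (8) gives

$$\dot V_j\le Cf\varphi_j^3+\alpha Kf\varphi_j-\tfrac{\alpha\lambda_0}{16}f^3\varphi_j^3\le-\tfrac{\alpha\lambda_0}{32}f^3\varphi_j^3,$$

where the last step uses $f^2\ge A^2K$. But $\dot f\ge-f^3/(2A^2)$, so $\dot V_j<\dot f\varphi_j$ for large $A$. This is a contradiction. Hence $[X(t)]_0\le4f(t)^2$. $\square$

**Lemma 4.2 (Leaving zero).** *Almost surely, the following hold for every open interval $J$.*

(a) *If $(mX)_i>0$ on $J$, then $X_i>0$ on a dense open subset of $J$.*

(b) *If $(mX)_i>1/2$ on $J$, then $X_i>0$ on $J$.*

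*Proof.* On an interval where $X_i$ vanishes, its martingale part is constant, so its drift cannot be positive. This gives (a).

While $X_i>0$ and $(mX)_i>1/2$, the drift of $\log X_i$ is at least $g_i$, which is locally bounded. A continuous local martingale on a stochastic interval cannot tend to $-\infty$. So from a rational time in $J$ at which it is positive, $X_i$ cannot reach zero within $J$. Together with (a), this gives (b). $\square$

**Lemma 4.3 (Initial states).** *There is $K_0\ge1$ such that, if $K\ge M\vee K_0$, $K'\ge M'\vee K_0$ and $\mathbb P[X(0)\ne0,Y(0)\ne0]>0$, then at some deterministic time, with positive probability,*

$$X_0\ge K/4,\quad Y_0\ge K'/4,\quad[X]_0\le2C_1K,\quad[Y]_0\le2C_1K'.$$

*If only $\mathbb P[X(0)\neq0]>0$ is assumed, the same holds without the lower bound on $Y_0$.*

*Proof.* Suppose that both populations are present initially. By Lemma 4.2(a) and irreducibility, $X_0$ and $Y_0$ are both positive on a dense open subset of some initial interval. So there are $t_1$ and $u\in(0,1)$ such that, with positive probability, $X_0,Y_0\ge u^2$ and $[X]_0,[Y]_0\le1/u$ at time $t_1$. Condition on this event.

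On $[t_1,t_1+1]$, put $d\tilde B_0=dB_0-A\mathbf 1\{X_0\le K\}dt$, define $\tilde B_0'$ similarly, and leave the other Brownian motions unchanged. By Girsanov's theorem, these are independent Brownian motions under an equivalent measure $\mathbb Q$. If $K_0$ is large, they satisfy the hypothesis of Lemma 4.1 with $\mathbb Q$-probability at least $3/4$. That lemma applies with $\tilde B$, because $d\tilde B_0=dB_0$ when $X_0>K$. It gives the required upper bounds, and a bound on $g_0$ that does not depend on $A$.

With $\mathbb Q$-probability tending to one as $A\to\infty$, we have $\tilde B_0(t)-\tilde B_0(s)>-u-A(t-s)/4$ for all $s<t$ in the interval. For large $A$, (8) then gives

$$\sqrt{X_0(t)}-\sqrt{X_0(s)}>-u/2+A(t-s)/8$$

whenever $\sqrt{X_0}\in[u/2,\sqrt K]$ on $[s,t]$. So $\sqrt{X_0}$ avoids $u/2$, is at least $\sqrt K$ at some time, and afterwards stays above $\sqrt K/2$. The same argument applies to $Y_0$, and is omitted for the last assertion. $\square$

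### 4.2. Survival up to the threshold

In this subsection $\Theta=\Theta(\gamma,\lambda')$ and $K=M'\vee M_0$. No constant depends on $M,M',\gamma$ or $\gamma'$.

#### 4.2.1. Time averages of the environment

The competitor may drive $Y$ down arbitrarily fast, so only a one-sided differential inequality is available. Elements of $\mathbb R^S$ are extended by zero.

**Lemma 4.4.** *For $C\ge1$ and $\eta\in(0,1/2)$ there are $T,\rho>0$ with the following property. Let $y:[a,b]\to[0,C]^S$ be continuous, and suppose that*

$$\log\frac{y_j(t)}{y_j(s)}\le1+\int_s^t\big(1-(\lambda'y)_j\big)du\tag{9}$$

*whenever $0\le t-s\le T$ and $y_j\ge\rho$ on $[s,t]$. Then, with $C'$ depending only on $C$ and $|S|$,*

$$\int_a^b(\gamma y)_0\,du\le(1+\eta)\Theta\,(b-a)+C'|\gamma|\big(\eta(b-a)+T\big).$$

*Proof.* Let $n=|S|$ and $\rho_0=\eta$. For $0\le k\le n$, define

$$T_k=\eta^{-1}\big(1+\log(C/\rho_k)\big),\qquad\rho_{k+1}=\eta e^{-2-T_k/\eta}.$$

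Put $T=T_n/\eta$ and $\rho=\rho_{n+1}$. Applying (9) from time $s$, or from the last visit to $\rho$, gives

$$y_j(t)\le e^{1+t-s}(y_j(s)\vee\rho),\qquad0\le t-s\le T.\tag{10}$$

For each $t$, one of the $n+1$ intervals $(\rho_{k+1},\rho_k]$ contains no coordinate of $y(t)$. Attach the window $[t-T_k,t]$ to $t$, and let $A=\{j:y_j(t)>\rho_k\}$. Working backward from $b$, tile $[a,b]$ by such windows, leaving a remainder of length at most $T$.

Let $\bar y$ be the average of $y$ over a window. For $j\in A$, (10) shows that $y_j>\rho$ throughout the window. Then (9) and the definition of $T_k$ give $(\lambda'\bar y)_j\le1+\eta$. So $\bar y\mathbf 1_A/(1+\eta)$ is sustainable. Call the window *regular* if $y_j\le\eta$ on it for all $j\notin A$. On a regular window,

$$(\gamma\bar y)_0\le(1+\eta)\Theta+\eta|\gamma|.$$

In an irregular window $[t-T_k,t]$, some $y_j$ exceeds $\eta$ and yet $y_j(t)\le\rho_{k+1}$. Label the window $(j,k)$. By (10), $y_j<\eta$ from time $t$ until time $t+T_k/\eta$. So the right endpoints of windows with the same label are more than $T_k/\eta$ apart. The irregular windows therefore have total length at most $n(n+1)(\eta(b-a)+T)$. On these and on the remainder, use $(\gamma y)_0\le C|\gamma|$. $\square$

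Define the event

$$E'(i,n)=\Big\{\sup_{t\in[n,n+1]}|B_j'(t)-B_j'(n)|\le K^{1/4}\varphi_{j-i}\text{ for all }j\Big\}.$$

**Lemma 4.5 (Control of the environment).** *There is $C_2=C_2(\delta)$ such that the following holds for large $M_0$. If $[Y(n)]_i\le2C_1K$ and $E'(i,n)$ occurs, then for $\|i'-i\|\le R$ and $n\le s\le t\le n+1$,*

$$(\gamma Y)_{i'}(t)\le C_2\Theta K,\qquad\int_s^t(\gamma Y)_{i'}du\le(1+\delta/2)\Theta K(t-s)+C_2|\gamma|.\tag{11}$$

*Proof.* Lemma 4.1 gives $Y_j\le CK$ on $[n,n+1]$ for $\|j-i\|\le3R$. With (7), this gives the first bound.

Translate $i'$ to the origin, and put $y=(Y_j/K)_{j\in S}$. Fix $\eta$, and take $T,\rho$ from Lemma 4.4. While $y_j\ge\rho$, the process $V=\sqrt{Y_j}-\frac12(B_j'-B_j'(n))$ satisfies $V/\sqrt{Y_j}=1+O(K^{-1/4})$. Discard from (8) the competition due to $X$ and to sites outside $S$. This gives

$$\frac d{dt}\log V^2\le\alpha'K\big(1-(\lambda'y)_j\big)+O(K^{3/4}).$$

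So for large $K$, (9) holds in the time variable $\alpha'Kt$. Apply Lemma 4.4, use $|\gamma|\le|\lambda'|\Theta$, and take $\eta$ small in terms of $\delta$. $\square$

#### 4.2.2. Infection and nonrecovery for the $X$-population

Call a site *safe* on $[n,n+1]$ if (11) holds there. By (A), we can choose $u_0\in(0,1]$ with $\alpha u_0^2\lambda_j\le m_j/2$ for all $j\ne0$. While $X_i\le u_0^2$, the drift of $X_i$ is then at least

$$\tfrac12(mX)_i+r(t)X_i,\qquad r=\alpha\big(M-(\gamma Y)_i-\lambda_0\big)-|m|.\tag{12}$$

At a safe site, (3) and (11) give, for large $M$,

$$|r|\le C_3M,\qquad\tfrac12\int_s^tr\,du\ge cM(t-s)-C_3,\tag{13}$$

where $c>0$ and $C_3$ depend on $\delta$ and $\bar\gamma$ but not on $\varepsilon$.

**Lemma 4.6.** *There are $a\in(0,1)$ and $A_0$, depending only on $c$ and $C_3$, with the following property. Let $i$ be safe, $s\in[n,n+1]$ and $A_0M^{-1/2}\le u\le\sqrt{X_i(s)}$. Suppose that*

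$$|B_i(t)-B_i(s)|\le au\big(1+M(t-s)\big)\qquad\text{for }t\in[s,n+1].\tag{14}$$

*Then $\sqrt{X_i(t)}\ge aue^{cM(t-s)}$ for all $t\le n+1$ such that $X_i\le u_0^2$ on $[s,t]$.*

*Proof.* Put $U=\sqrt{X_i}$ and $I(t)=\frac12\int_s^tr$. By (8) and (12), as long as $0<U\le u_0$,

$$e^{-I(t)}U(t)\ge u-\int_s^t\frac{e^{-I}}{8U}\,dv+\frac12\int_s^te^{-I}dB_i.$$

Until $e^{-I}U$ reaches $u/2$, the first integral is at most $C/(Mu)\le Cu/A_0^2$, by (13). Integration by parts, (13) and (14) bound the last term by $Cau$ in absolute value. Choose $A_0$ and $a$ so that both bounds are below $u/8$ and $a\le e^{-C_3}/2$. Then $e^{-I}U$ never reaches $u/2$, and (13) gives the claim. $\square$

Put $u_1=au_0$ and $u_2=au_1$.

**Lemma 4.7 (Infection and nonrecovery).** *Let $\theta>0$. For large $M$ there are events $G(i,n)$, of probability at least $1-\theta$ and determined by the increments of $B_i$ on $[n,n+1]$, such that the following hold almost surely when $G(i,n)$ occurs and $i$ is safe.*

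(i) *If $X_i(n)\ge u_1^2$, then $X_i\ge u_2^2$ on $[n,n+1]$ and $X_i(n+1)\ge u_1^2$.*

(ii) *If $m_{j-i}>0$ and $X_j\ge u_2^2$ on $[n,n+1]$, then $X_i(n+1)\ge u_1^2$.*

*Proof.* Include in $G(i,n)$ the event that (14) holds with $u=u_1$ for all $s\in[n,n+1]$. By uniform continuity of Brownian paths, its probability tends to one as $M\to\infty$.

On this event, once $\sqrt{X_i}\ge u_0$, it stays at least $u_1$ until time $n+1$. This follows from Lemma 4.6, applied from the last visit to $u_0$. Also, if $\sqrt{X_i(n)}\in[u_1,u_0]$, then $\sqrt{X_i}$ reaches $u_0$ within time $C/M$ without falling below $u_2$. This proves (i).

For (ii), let $b=\frac12u_2^2\min\{m_k:m_k>0\}$, and let $Z$ be the strong solution of

$$dZ=(b-C_3MZ)dt+\sqrt Z\,dB_i,\qquad Z(n)=0.$$

For $A\ge A_0$, let $\tau$ be the time at which $Z$ hits $A^2/M$, a level below $u_0^2$ for large $M$. By (12), the comparison argument of [12] gives $X_i\ge Z$ until $\tau$, or until one of the bounds $r\ge-C_3M$ and $X_j\ge u_2^2$ first fails. Indeed, up to that stopping time $Z-X_i$ has nonpositive drift on $\{Z>X_i\}$, and it has no local time at zero.

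Include in $G(i,n)$ the event that $\tau\le n+\frac12$ and that (14) holds with $s=\tau$ and $u=AM^{-1/2}$. By scaling, $M(\tau-n)$ is finite with a law independent of $M$. By the strong Markov property, the second requirement fails with probability at most $\mathbb P[\exists t:|B(t)|>aA(1+t)]$. Choosing $A$ and then $M$ large gives $\mathbb P[G(i,n)]\ge1-\theta$.

By Lemma 4.6, $\sqrt{X_i}\ge u_0$ at some time before $\tau+CM^{-1}\log M<n+1$. It then stays at least $u_1$. $\square$

#### 4.2.3. Comparison and proof of Theorem 1.3 and Corollary 1.4

Fix $e$ with $m_e>0$. Call $i$ *occupied* at time $n$ if $X_i(n)\ge u_1^2$ and $[Y(n)]_i\le2C_1K$. For any integers $k$ and $n\ge0$, call $(k,n)$ open if $E'(i,n)\cap G(i,n)$ occurs at the three sites $i=(k-1)e,\ ke,\ (k+1)e$. By Lemmas 3.2 and 4.7 and the facts listed in Section 3, the closed sites are $\theta$-sparse for any prescribed $\theta$, once $M_0$ is large.

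Suppose that $ke$ is occupied at time $n$ and that $(k,n)$ is open. By Lemma 4.5, all three sites are safe. By Lemmas 4.7 and 4.1, $X_{ke}\ge u_2^2$ on $[n,n+1]$, and all three sites are occupied at time $n+1$.

Under the hypothesis of part 2, the origin is occupied at time $0$. Take $\kappa=u_2^2/2$. If $(0,0)\to(0,2n)$ and $(0,2n+1)$ is open, then $X_0>\kappa$ on $[2n,2n+2]$. If there is an infinite open path from $(0,0)$, then at every time some $X_i$ exceeds $\kappa$. So part 2 follows from Lemma 3.1.

For part 1, Lemma 4.3 shows that the origin is occupied at some time $t_0$ with positive probability. Repeat the construction with the Brownian increments after $t_0$, which are independent of that event.

For Corollary 1.4, Lemma 4.3 makes the origin occupied for both populations at once. Apply the construction to each population with $\varepsilon=1/4$, and intersect the resulting events. $\square$

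#### 4.2.4. Proof of Proposition 1.5

Fix a large ball. With probability tending to one as $M\to\infty$, uniformly in $t\ge2$, the following hold in that ball throughout $[t-1,t]$.

- $Y_j\ge\kappa'$ for a fixed $\kappa'>0$, by Theorem 1.3(2) applied to $Y$.
- $X_j,Y_j\le CM$, by Lemma 4.1.
- All Brownian increments over a time $h$ are at most $M^{-1/4}(1+Mh)$ in size.

On this event, (8) yields two implications. Each takes effect after a delay $o(1)$, in a ball whose radius is smaller by $R$.

First, if $Y\ge(b-o(1))M$, then $X\le(a+o(1))M$ with $a=(1-|\gamma|b)_+/\lambda_0$. Indeed, for fixed $\eta>0$, the drift of $\sqrt{X_j}$ is at most $-cM\sqrt{X_j}$ when $X_j\ge(a+\eta)M$, and this dominates the noise.

Second, if $X\le(a+o(1))M$ with $a\le1/\lambda_0$, then $Y\ge(b-o(1))M$ with $b=(\rho-|\gamma'|a)/\lambda_0'>0$. Indeed, the drift of $\sqrt{Y_j}$ is at least $cM\sqrt{Y_j}$ when $\kappa'\le Y_j\le(b-\eta)M$.

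Start from $b=0$ and alternate the implications. This iterates $a\mapsto F(a)_+$ from $a=1/\lambda_0$, where $F$ is affine, $F(0)<0$ and $F(1/\lambda_0)<1/\lambda_0$. So $a=0$ is reached in a fixed number of steps. After one more step we have $(mX)_0=o(M)$ and $g_0\le-cM$ on $[t-\frac12,t]$. The drift of $\sqrt{X_0}$ is then at most $-cM\sqrt{X_0}$ whenever $X_0\ge\kappa/2$. Hence $X_0(t)\le\kappa$ for large $M$. $\square$

### 4.3. Heteromyopic populations

We first reduce the problem to a controlled differential equation. We then bound from below the cost of destroying a pair of opposite types, and from above the cost of creating one.

#### 4.3.1. The small noise limit

In this subsection, time is measured in units of $1/(\alpha M)$, and $x=\lambda_0X/M$, $y=\lambda_0Y/M$, with $\lambda_0$ the constant in (6). The noise terms for $\sqrt{x_i}$ and $\sqrt{y_i}$ become $\frac12\sigma\,dW_i$ and $\frac12\sigma\,dW_i'$. Here $W_i,W_i'$ are standard Brownian motions and $\sigma^2=\lambda_0/(\alpha M^2)$.

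A *control* on a finite set $D$ is a family $h=(h_i,h_i')_{i\in D}$ of functions in $L^2[0,T]$. Its *cost* is $\frac12\int_0^T|h|^2dt$. Its *$\rho$-tube* is the event that, for each $i\in D$, the increments of $\sigma W_i$ and $\sigma W_i'$ from time $0$ stay within $\rho$ of $\int_0^th_i$ and $\int_0^th_i'$. We also use time shifts of these notions.

We use Schilder's theorem ([9], Chapter 3) in the following form. Fix $D,T,\rho$, and let $\sigma\to0$.

- The tube of a fixed control of cost $c$ has probability at least $e^{-(c+o(1))/\sigma^2}$.
- The probability that the noise lies in the tube of no control of cost at most $c$ is at most $e^{-(c-o(1))/\sigma^2}$.

The controlled equation is

$$
\begin{aligned}
\dot x_i&=x_i\big(1-x_i-(\ell x)_i-qy_i\big)+\sqrt{x_i}\,h_i,\\
\dot y_i&=y_i\big(1-y_i-(\ell y)_i-qx_i\big)+\sqrt{y_i}\,h_i'.
\end{aligned}\tag{15}
$$

Call a state or a path *bounded* if $x_k,y_k\le\bar C_k$ for all $k$. The finite constants $\bar C_k$ are arbitrary for now, and will be fixed in Section 4.3.4.

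**Lemma 4.8.** *Take parameter values as in Theorem 1.6 with $\delta\to0$, and for each a bounded sample path on $[0,T]$. Suppose that these lie in tubes, of width tending to zero, of a control $h$ on $D$. Along a subsequence, the coordinates in $D$ converge uniformly and the others converge weakly. The limit satisfies (15) on $D$.*

*Moreover, let $i,k\in D$ with $m_{k-i}>0$. On any open interval on which the limit has $x_k>0$,*

$$d\sqrt{x_i}\ge\tfrac12\big[\sqrt{x_i}\big(1-x_i-(\ell x)_i-qy_i\big)+h_i\big]dt.\tag{16}$$

*The same holds for $y$.*

*Proof.* Fix $\eta>0$. By (8), while $x_i\ge\eta$, the function $\sqrt{x_i}-\frac12\sigma W_i$ has derivative

$$\tfrac12\sqrt{x_i}\big(1-x_i-(\ell x)_i-qy_i\big)+o(1).$$

Since $\eta$ is arbitrary, this gives equicontinuity on $D$. It also gives (15) for the limit on $\{x_i>0\}$. The right-hand side of (15) is integrable and vanishes when $x_i=0$, so (15) holds throughout.

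For the last claim, $(mX)_i>1/2$ on compact subintervals once $M$ is large. By Lemma 4.2(b), (8) then holds on the whole subinterval, and its first term is nonnegative. $\square$

We call these limits *limit paths* for $h$.

#### 4.3.2. Nonrecovery of pairs

For $a\in(1/q,1)$, consider the planar system

$$\dot x=xf,\quad\dot y=-yg,\qquad f=a-x-qy,\quad g=qx+y-1.\tag{17}$$

This is the classical bistable Lotka–Volterra system. It has a saddle at

$$(x^*,y^*)=\frac{(q-a,\ qa-1)}{q^2-1},\qquad y^*<\tfrac12,$$

and the two branches of the unstable manifold lead to $(a,0)$ and $(0,1)$. The function $E=ax+y-\frac12(x^2+y^2)-qxy$ has gradient $(f,-g)$, and

$$\beta(a):=E(a,0)-E(x^*,y^*)=\frac{(qa-1)^2}{2(q^2-1)}.$$

By symmetry $\ell_*\le\mu/2$, so (5) gives $\mu\le1/8$. Put

$$a_0=1-\mu+\mu^2,\qquad a_1=1-\mu+\ell_*/2.$$

Then $qa_0\ge1+\mu^3>1$ and $a_0+\mu^2\le a_1<1$. Hence

$$(1-\mu^2)(qa_1-1)>qa_1-1-q\mu^2\ge qa_0-1,$$

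so $\beta(a_0)<(1-\mu^2)\beta(a_1)$. We may therefore fix constants with

$$0<b_0<b_1<\beta(a_1),\qquad2\beta(a_0)<c_1<c_2<c_3<2(1-\mu^2)(b_1-b_0).\tag{18}$$

From now on, $f,g,E,x^*,y^*$ refer to $a=a_1$. Let

$$\Omega=\{x>x^*,\ 0\le y<y^*\},$$

which is the part of the quadrant where $f+qg>0$ and $qf+g>0$. On $\Omega$, define

$$H=E(a_1,0)-E-\tfrac12(f\wedge0)^2-\tfrac12(g\wedge0)^2,$$

and put $H=\beta(a_1)$ elsewhere. Then $H$ is $C^1$ on $\Omega$, with

$$(-H_x,H_y)=\begin{cases}(f,g),&f,g\ge0,\\(0,\ qf+g),&f<0,\\(f+qg,\ 0),&g<0.\end{cases}$$

In the last two cases $\beta(a_1)-H$ equals $(qf+g)^2/(2(q^2-1))$ and $(f+qg)^2/(2(q^2-1))$ respectively, so $H$ is continuous on the quadrant. The formula for the gradient shows that, on $\Omega$,

$$H_x\le0\le H_y,\qquad fH_x\le-H_x^2,\qquad-gH_y\le-H_y^2,\tag{19}$$

and that $H_x\ne0$ implies $x<1$. It also shows that $xH_x^2+yH_y^2$ vanishes in $\Omega$ only on $\{y=0,\ x\ge a_1\}$, where $H=0$. By monotonicity, $H\ge0$.

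Write $i\sim j$ if $\ell_{j-i}>0$. For such a pair, define

$$\mathcal H_{ij}=H(x_i,y_i)+H(y_j,x_j)+\frac14\sum_{k\sim i,\,k\ne j}(x_k-1)_+^2+\frac14\sum_{k\sim j,\,k\ne i}(y_k-1)_+^2.$$

The pair is *locked* if $\mathcal H_{ij}<b_0$, and *intact* if $\mathcal H_{ij}<\beta(a_1)$. An intact pair has $x_i,y_j>x^*$.

**Lemma 4.9 (Nonrecovery).** *There are an integer $T_1$ and $\rho>0$ such that the following hold for small $\delta$ and all bounded paths on $[0,T_1]$. Here $0\in\{i,j\}$, and controls are on the sites within distance $R$ of $\{i,j\}$.*

(i) *Suppose that the pair is locked at time $0$, and that the noise is in the $\rho$-tube of a control of cost at most $c_3$. Then $\mathcal H_{ij}<b_1$ throughout, and the pair is locked at some time in $[1,T_1]$.*

(ii) *Suppose that $\mathcal H_{ij}(0)<b_1$, and that the noise is in the $\rho$-tube of the zero control. Then the pair is intact throughout, and locked at time $T_1$.*

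*Proof.* Consider a limit path, at a time when the pair is intact. Write $\mathcal H=\mathcal H_{ij}$ and

$$\mathcal D=\sum_k\big(x_k(\partial_{x_k}\mathcal H)^2+y_k(\partial_{y_k}\mathcal H)^2\big).$$

Each coordinate occurs in at most one term of $\mathcal H$. Let $r$ be the vector with entries $r_k=(x_k-1)_+$ for $k\sim i$, $k\ne j$.

Since $x_j<1/2$, we have $(\ell x)_i\le\mu-\ell_*/2+\mu|r|$. So in (15) the growth rate of $x_i$ is at least $f-\mu|r|$, and that of $y_i$ is at most $-g$. By (19), the uncontrolled part of the derivative of $H(x_i,y_i)$ is at most

$$-x_iH_x^2-y_iH_y^2+\mu\sqrt{x_i}\,|H_x|\,|r|\le-(1-\mu^2)(x_iH_x^2+y_iH_y^2)+\tfrac14|r|^2.$$

The uncontrolled part of the derivative of $\frac14r_k^2$ is at most

$$-\tfrac12x_kr_k^2\le-x_k(r_k/2)^2-\tfrac14r_k^2.$$

Add these bounds and the corresponding ones at $j$. By the Cauchy–Schwarz inequality,

$$\dot{\mathcal H}\le-(1-\mu^2)\mathcal D+\sqrt{\mathcal D}\,|h|\le\min\Big\{\frac{|h|^2}{4(1-\mu^2)},\ |h|^2-\frac{\mathcal D}2\Big\}.$$

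In case (i), the first bound and (18) give $\sup\mathcal H\le b_0+c_3/(2(1-\mu^2))<b_1$. By compactness, $\mathcal D$ is bounded away from zero on bounded states with $b_0\le\mathcal H\le b_1$. So for large $T_1$, the second bound forces $\mathcal H<b_0$ at some time in $[1,T_1]$. In case (ii), $\mathcal H$ is nonincreasing, and the same argument gives $\mathcal H(T_1)<b_0$.

The integrals of controls of cost at most $c_3$ form a compact set in the uniform norm. If the lemma failed along a sequence $\rho,\delta\to0$, Lemma 4.8 would therefore give a limit path contradicting these strict inequalities. $\square$

#### 4.3.3. Infection: creating a pair

Let $\Lambda_r=\{k:\|k\|\le r\}$. Let $L$ be a large integer, and put $\eta=L^{-d}$. All controls in the next lemma are on $\Lambda_{3L}$.

**Lemma 4.10.** *There are $c>0$ and $c_0<c_1$ such that the following hold for all large $L$, whatever the constants $\bar C_k$.*

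(i) *Suppose that initially $x_i,y_j\ge x^*$ for some $i,j\in\Lambda_{2L}$. Under the control with all coordinates equal to $\eta$ on $[0,2]$, every limit path satisfies, at time $2$,*

$$c\eta^2<x_k,y_k<3\qquad\text{for all }k\in\Lambda_{L+R}.\tag{20}$$

(ii) *For each state $\xi$ satisfying (20) with weak inequalities, there are a pair in $\Lambda_L$ and a control of cost at most $c_0$ such that every limit path from $\xi$ ends with that pair locked.*

*Proof.* (i) The control is nonnegative, so $x_i$ stays positive. By (16), positivity on $(0,2]$ passes from a site to its migration neighbors. By irreducibility it reaches all of $\Lambda_{2L}$ when $L$ is large. Next, $\dot x_k\le x_k(1-x_k)+\eta\sqrt{x_k}$ gives $x_k<3$ on $[1,2]$ for all $k\in\Lambda_{3L}$, whatever the initial value. The same holds for $y$. So on $[1,2]$ and in $\Lambda_{L+R}$, the square root $u$ of each coordinate satisfies $\dot u\ge\eta/2-Cu$, with $C$ depending only on $q$. This gives (20).

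(ii) In this part, $o(1)$ refers to $L\to\infty$, uniformly in $\xi$ and in the limit path. Controls are zero where not specified.

*Step 1: separating the species.* The *truncated system* is (15) on $\Lambda_L$, with all coordinates outside $\Lambda_L$ set to zero. Let $(x^\circ,y^\circ)$ solve it on $[0,1]$ from $\xi$, with all controls equal to $\eta$. For $\zeta\in[0,\eta^2]^{\Lambda_L}$, the path

$$\big(x_k^\circ(t)e^{t\zeta_k},\ y_k^\circ(t)e^{-t\zeta_k}\big),\qquad0\le t\le1,$$

solves the truncated system with controls $\eta+O(\eta^2)$. These are positive and have cost $o(1)$. Continue with zero control for a time $T=\sqrt L$. All coordinates remain at most $3$.

By Lemma A.1, we can choose $\zeta$ so that

$$\int_1^{1+T}\sum_{k\in\Lambda_L}(x_k\wedge y_k)\,dt\le C|\Lambda_L|\log L.$$

By averaging, there are $t_1\in[1+T/2,1+T]$ and $i\in\Lambda_{L/2}$ such that, at time $t_1$,

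$$x_k\wedge y_k\le CL^{-1/2}\log L\qquad\text{for }\|k-i\|\le R.$$

Also, $n_k=x_k+y_k$ is at least $c\eta^2$ at time $1$, for a possibly smaller $c$, and satisfies $\dot n_k\ge n_k(\frac12-qn_k)$. Hence $n_k(t_1)\ge1/(4q)$. So each site within distance $R$ of $i$ has a well-defined *type*, namely its majority species.

Now apply the same control to (15), and take any limit path from $\xi$. It is positive on $\Lambda_L$ and at most $3$ on $\Lambda_{L+R}$. In square root coordinates, it and the truncated path solve the same Lipschitz equations of range $R$, apart from the boundary values. Iterating the integral inequality for their difference $l=\lfloor L/(3R)\rfloor$ times bounds that difference near $i$, up to time $t_1$, by $C(CT)^l/l!$. This is $o(1/L)$. So the limit path satisfies the same estimates at time $t_1$, with the same types.

*Step 2: relaxation.* Wait for a further time $\log\log L$. Since growth rates are at most $1$, the minority coordinates within distance $R$ of $i$ remain $o(1)$. They stay $o(1)$ for any further bounded time in which they are uncontrolled. By comparison with the logistic equation, all coordinates within distance $2R$ of $i$ are at most $1+o(1)$, and the majority coordinates within distance $R$ become at least $1-\mu-o(1)$.

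Suppose that some $j\sim i$ has the opposite type to $i$. The same comparison shows that the majority coordinates at $i$ and $j$ become at least $1-\mu+\ell_*-o(1)>a_1$. The pair is then locked, and we are done.

*Step 3: changing one type.* Otherwise, by symmetry, we may assume that $i$ and all $j\sim i$ have type $X$. Consider (17) with $a=a_0$, controlled as in (15) and written in square root coordinates. Steer it from $(1,0)$ as follows.

1. Wait until it is close to $(a_0,0)$.
2. Move along a short segment onto the orbit joining the saddle to $(a_0,0)$.
3. Follow that orbit backward until close to the saddle.
4. Move along a short segment onto the orbit joining the saddle to $(0,1)$.

The segments, traversed at unit speed, have arbitrarily small cost. The reversed orbit uses the control $-2(\sqrt x\,\partial_xE,\sqrt y\,\partial_yE)$, with $E$ the energy for $a_0$. Its cost is twice the change in $E$, and so at most $2\beta(a_0)$. Fix $c_0\in(2\beta(a_0),c_1)$ and such a control $(h,h')$ of cost less than $c_0$, independently of $L$. Extend it by zero, and let $(\hat x,\hat y)$ be the resulting planar path, which tends to $(0,1)$.

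Apply the control $(h\wedge0,\ h'\vee0)$ at site $i$. Then $x_i\le1+o(1)$ persists. So over any bounded time, the sites $j\sim i$ keep $x_j\ge1-\mu-o(1)$ and $y_j=o(1)$. The growth rate of $x_i$ is therefore at most $a_0-x_i-qy_i+o(1)$, and that of $y_i$ is at least $1-y_i-qx_i-o(1)$.

The planar system is competitive, and $y_i$ stays positive. Gronwall's inequality, applied to $(\sqrt{x_i}-\sqrt{\hat x})_++(\sqrt{\hat y}-\sqrt{y_i})_+$, gives

$$x_i\le\hat x+o(1),\qquad y_i\ge\hat y-o(1)$$

on bounded time intervals. Fix $j\sim i$. After a long enough time, chosen independently of $L$, we have $H(y_i,x_i)<b_0/2$, and $x_j>a_1$ as in Step 2. The other terms of $\mathcal H_{ji}$ are $o(1)$, so the pair is locked. The total cost is at most $c_0$ for large $L$. $\square$

Fix $L$ so large that $c_0$ plus the cost of the control in (i) is less than $c_1$. We now transfer Lemma 4.10 to the random system.

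By Lemma 4.8, conclusion (i) holds for bounded sample paths when the tube is narrow and $\delta$ is small. Likewise, the control chosen for $\xi$ in (ii) works for bounded sample paths starting in a neighborhood of $\xi$. The bounded states satisfying (20) weakly form a compact set in the product topology. So finitely many controls suffice, with one tube width, at most $1$, and one $\delta$.

A *trial* centered at the origin has two stages. In the first we ask for the tube from (i). In the second we ask for one of the finitely many tubes from (ii), selected measurably from the state at the end of the first stage. If that state is outside the compact set, we select any one of them. The trial is *lucky* if the noise lies in both tubes. Trials with other centers are defined by translation. They have the following properties for small $\delta$.

- A trial lasts at most a fixed time $T_2$.
- Suppose that the path is bounded, and that initially some $x_i$ and some $y_j$ within distance $2L$ of the center are at least $x^*$. Then a lucky trial produces a locked pair within distance $L$ of the center.
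- Given the past, $r$ simultaneous trials with centers more than $6L$ apart are all unlucky with probability at most $(1-e^{-c_1/\sigma^2})^r$.

The last property follows from Schilder's lower bound, by conditioning at the start of each stage. The trials use disjoint sets of Brownian motions.

#### 4.3.4. Comparison and proof of Theorem 1.6

Let $A$ be a large constant. Call the noise *moderate at $z$* on a time interval if, for all $j$, the increments of $\sigma W_j$ and $\sigma W_j'$ over subintervals of length at most $1$ are at most $A\varphi_{j-z}$ in size. We take $A^2>16c_2$, and $A$ large enough that the noise on $\Lambda_{3L}$ in a lucky trial obeys these bounds.

Apply Lemma 4.1 with $K=A^2M/\lambda_0$. Under moderate noise, $[x]_z$ and $[y]_z$ are at most $C_4:=2C_1A^2$ after one unit of time. If they start below $v$, they are at most $C_1(A^2+v)$ during that first unit. Put

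$$C_5=C_1(A^2+C_4),\qquad\bar C_k=C_1(A^2+C_5)\max_{\|z\|\le2L}\varphi_{k-z}^2.$$

Let $\mathcal T=\lceil e^{c_2/\sigma^2}\rceil$ and $z_k=kL\mathbf e_1$. Call $(k,n)$ *occupied* if, at time $n\mathcal T$, there is a locked pair within distance $L$ of $z_k$, and $[x]_{z_k},[y]_{z_k}\le C_4$. Call $(k,n)$ *open* if the following hold on $[n\mathcal T,(n+1)\mathcal T]$.

(a) The noise is moderate at $z_{k-1}$, $z_k$ and $z_{k+1}$.

(b) On each subinterval of length $T_1+1$ with integer endpoints, the noise in $z_k+\Lambda_{3L}$ is in the $\rho/2$-tube of a control of cost at most $c_3$. On the final subinterval of length $T_1$, it is in the $\rho$-tube of zero.

(c) Among consecutive trials, started every $T_2$ time units in the first half of the interval and centered alternately at $z_{k-1}$ and $z_{k+1}$, at least one with each center is lucky.

We check that the closed sites are $\theta$-sparse, with $\theta\to0$ as $\sigma\to0$. For (a), let $N_j$ be the largest relevant increment at $j$, divided by $A$. Then $\mathbb P[N_j>r]\le C\mathcal Te^{-A^2r^2/(16\sigma^2)}$, and Lemma 3.2 applies. Condition (b) has finite range, and fails with probability at most $\mathcal Te^{-(c_3-o(1))/\sigma^2}+o(1)$, which tends to zero. For (c), the last property of trials gives, for each of the two centers and for well separated sites of a row, a product bound with factor

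$$(1-e^{-c_1/\sigma^2})^{\lfloor\mathcal T/(4T_2)\rfloor}\longrightarrow0.$$

Here we have used $c_1<c_2<c_3$.

Suppose that $(k,n)$ is occupied and open. By (a), the path is bounded when viewed from any site within distance $2L$ of $z_k$. By (b) and repeated use of Lemma 4.9, any pair within that distance which is locked in the first half of the interval remains intact, and is locked at the end. This applies to the initial pair. By (c), locked pairs then appear near $z_{k-1}$ and $z_{k+1}$, and it applies to them too. Hence $(k\pm1,n+1)$ are both occupied.

Fix $\delta$ so small that Lemma 3.1 applies with $\varepsilon=1/2$, and fix the parameters. By Lemma 4.3, at some time we have $x_0,y_0\ge A^2/4>x^*$ and $[x]_0,[y]_0\le C_4$, with positive probability. With positive conditional probability, a trial at the origin is then lucky and the noise is moderate at $0$. So there is a deterministic time at which $(0,0)$ is occupied with positive probability. Restart the clock there, and condition on this event.

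With probability at least $1/2$ there is an infinite open path, and then there is an intact pair at all times. This is the second requirement for coexistence in Definition 1.1.

For the first, fix $t$. By Lemma 3.1, with probability at least $1/2$ some site $(k,\lfloor t/\mathcal T\rfloor)$ with $|k|\le1$ is occupied and open. At time $t$ there is then an intact pair in $\Lambda_{2L}$, and $[x]_{z_k},[y]_{z_k}\le C_5$. This last statement concerns only the state at time $t$.

Independently of that state, and with a positive probability not depending on $t$, the noise on $[t,t+2]$ is moderate at $z_{-1},z_0,z_1$ and lies in the tube of Lemma 4.10(i). Then $x_0(t+2),y_0(t+2)>c\eta^2$. This completes the proof. $\square$

## Appendix

The following lemma shows that a small perturbation prevents the deterministic system from lingering in states where both species share a site.

**Lemma A.1.** *Let $q\ge1+\mu$, and let $\Lambda\subset\mathbb Z^d$ be finite. Consider (15) on $\Lambda$, with zero control and zero values outside $\Lambda$. Start it from $(x_ke^{\zeta_k},y_ke^{-\zeta_k})_{k\in\Lambda}$, where $\zeta\in[0,\epsilon]^\Lambda$, and suppose that all these initial values lie in $(0,3]$. For each $T$ there is a $\zeta$ such that*

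$$(q-1)\int_0^T\sum_{k\in\Lambda}(x_k\wedge y_k)\,dt\le|\Lambda|\log(1+CT/\epsilon),$$

*where $C$ depends only on $q$.*

*Proof.* The solutions stay in $(0,3]$. In the coordinates $w=(\log x,\log y)$, the system is

$$\dot w=\mathbf 1-\mathsf Ae^w,\qquad\mathsf A=\begin{pmatrix}I+\ell&qI\\qI&I+\ell\end{pmatrix},$$

where $\ell$ now denotes the matrix $(\ell_{j-k})_{j,k\in\Lambda}$. Since $\Lambda$ is finite, its eigenvalues lie in $(-\mu,\mu)$. So $P=(q-1)I-\ell$ is positive definite. The matrix $\mathsf A$ is positive definite on vectors $(v,v)$, and acts as $-P$ on vectors $(v,-v)$.

Let $Q(w)=-\langle w,\mathsf A^{-1}w\rangle$ and $\pi(v,v')=(v-v')/2$. Then $Q$ has signature $(|\Lambda|,|\Lambda|)$, and

$$Q(w)\le2\langle\pi w,P^{-1}\pi w\rangle,\tag{21}$$

with equality for $w=(v,-v)$. For two solutions,

$$\frac d{dt}Q(w-\tilde w)=2\langle w-\tilde w,e^w-e^{\tilde w}\rangle\ge0.$$

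By (21), the map $\Phi:\zeta\mapsto\pi w(T)$ is therefore injective.

Put $J=\partial w/\partial\zeta$, $\Delta=\operatorname{diag}(e^w)$ and $\Gamma=-J^{\mathsf T}\mathsf A^{-1}J$. Then $\Gamma(0)=2P^{-1}$ and $\dot\Gamma=2J^{\mathsf T}\Delta J$. So $\Gamma$ is positive definite, and

$$\frac d{dt}\log\det\Gamma=2\operatorname{tr}(\Delta\Pi),\qquad\Pi=J\Gamma^{-1}J^{\mathsf T}\ge0.$$

We claim that $\Pi+\mathsf A\ge0$. For any vector $p$, the vector $v=(\Pi+\mathsf A)p$ satisfies $J^{\mathsf T}\mathsf A^{-1}v=0$. It is thus $Q$-orthogonal to the range of $J$, which is a positive subspace of maximal dimension. Hence $0\ge Q(v)=-\langle p,(\Pi+\mathsf A)p\rangle$, as claimed.

Take $p$ to be the difference of the unit vectors for $x_k$ and $y_k$. This gives

$$2(q-1)\le\langle p,\Pi p\rangle\le2(\Pi_{x_kx_k}+\Pi_{y_ky_k}),$$

so $\operatorname{tr}(\Delta\Pi)\ge(q-1)\sum_k(x_k\wedge y_k)$. By (21), $\Gamma(T)\le D\Phi^{\mathsf T}\,\Gamma(0)\,D\Phi$. Therefore

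$$|\det D\Phi|\ge\exp\Big((q-1)\int_0^T\sum_k(x_k\wedge y_k)\,dt\Big).$$

The coordinates of $\dot w$ are bounded, so the image of $\Phi$ lies in a cube of side $\epsilon+CT$. The change of variables formula completes the proof. $\square$

*Proof of Theorem 1.7.* Let $(X,Y)$ and $(\tilde X,\tilde Y)$ be solutions with the same noise and initial state, and fix $T$. Put $\Delta_i=|X_i-\tilde X_i|+|Y_i-\tilde Y_i|$. By the Yamada–Watanabe argument [12], the differences have no local time at zero. Tanaka's formula gives

$$d\Delta_i\le C(1+X_i+Y_i)\sum_{\|j-i\|\le R}\Delta_j\,dt+dN_i,$$

where $N_i$ is a local martingale.

By hypothesis, there is $H_n=e^{o(n)}\ge1$ bounding $[X(0)]_i$ and $[Y(0)]_i$ for $\|i\|\le nR$. With probability tending to one, the hypothesis of Lemma 4.1 holds on $[0,T]$ with $K=\sqrt n$, for all such $i$ and for both families of Brownian motions. Then all four populations at these sites are at most

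$$f_n(t)=C_1\big(\sqrt n+\min\{H_n,1/t\}\big),\qquad\text{and}\qquad F_n:=\int_0^Tf_n\,dt=o(n).$$

Let $\tau_n$ be the first time at which this bound fails, so that $\mathbb P[\tau_n<T]\to0$. Put $D_k(t)=\max_{\|i\|\le kR}\mathbb E\Delta_i(t\wedge\tau_n)$. Then $D_n\le e^{o(n)}$, and for $k<n$,

$$D_k(t)\le C\int_0^tf_n(s)D_{k+1}(s)\,ds.$$

Iterating, for fixed $k$ and $t\le T$,

$$D_k(t)\le e^{o(n)}\frac{(CF_n)^{n-k}}{(n-k)!}\longrightarrow0\qquad(n\to\infty).$$

Hence $\Delta_i(t)=0$ almost surely for all $i$ and $t$, and the solutions agree by continuity. $\square$
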